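\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title[Surface Maryland model]{A short proof that the surface Maryland model has no spectral gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete Laplacian on $\Z^{d+1}$ or on $\Z^d\times\Z_+$ with the surface potential $\lambda\delta(x)\tan\pi(\alpha\cdot n+\theta)$, where $\lambda\neq0$ and $\alpha$ is rationally independent. We give a short, self-contained proof of Liu's theorem that the spectrum is $\R$ for all phases: a gap would produce a unitary operator whose spectrum misses $-1$ and yet is invariant under an irrational rotation. We also simplify the proof of his results on the absolutely continuous spectrum and the Hausdorff dimension of the spectral measures for $d=1$.
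\end{abstract}
\maketitle

\section{Introduction}

This paper concerns two Schr\"odinger operators whose potential lives on a hyperplane. Fix $d\ge1$, put $\Z_+=\{0,1,2,\dots\}$, and let $\Lambda$ be either $\Z^d\times\Z$ or $\Z^d\times\Z_+$, with points $X=(n,x)$. Write $\|X\|$ for the $\ell^1$ norm. The free Laplacian on $\ell^2(\Lambda)$ is
\begin{equation*}
 (H_0\psi)_X=\sum_{X'\in\Lambda,\ \|X'-X\|=1}\psi_{X'} .
\end{equation*}
Its spectrum is $[-c_d,c_d]$, where $c_d=2(d+1)$, and is purely absolutely continuous. The \emph{surface Maryland model} is the self-adjoint operator
\begin{equation}\label{DefH}
 (H\psi)_{(n,x)}=(H_0\psi)_{(n,x)}+\lambda\delta(x)\tan\pi(\alpha\cdot n+\theta)\,\psi_{(n,0)},
\end{equation}
taken on the maximal domain of the potential. It is denoted by $H_{\lambda,\alpha,\theta}$ on the whole space and by $H^+_{\lambda,\alpha,\theta}$ on the half space. Below, $H$ stands for either of them.

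Our standing assumptions are that $\lambda\in\R\setminus\{0\}$, that $\alpha\in\R^d$ is rationally independent ($k\cdot\alpha\notin\Z$ for $k\in\Z^d\setminus\{0\}$), and that $\alpha\cdot n+\theta\notin\frac12+\Z$ for all $n\in\Z^d$, so that the potential is finite. We call $\alpha$ Diophantine if $\|k\cdot\alpha\|_{\R/\Z}\ge\kappa\|k\|^{-\tau}$ for some $\kappa,\tau>0$ and all $k\neq0$, where $\|\cdot\|_{\R/\Z}$ is the distance to $\Z$.

The original Maryland model has the same potential on all of $\Z^d$ \cite{GFP,FP,Simon}. For $d=1$, Jitomirskaya and Liu \cite{JL} showed that its spectrum is $\R$ for all phases. Kachkovskiy \cite{K} and Kachkovskiy, Parnovski and Shterenberg \cite{KPS} extended this to much more general unbounded potentials by rational approximation. For the surface model, two results are classical.

\begin{theorem}[\cite{JM,BBP}]\label{Thband}
The spectrum of $H$ in $(-c_d,c_d)$ is purely absolutely continuous.
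\end{theorem}

\begin{theorem}[\cite{KP}]\label{ThKP}
For Diophantine $\alpha$, the operator $H$ has dense pure point spectrum on $\R\setminus[-c_d,c_d]$.
\end{theorem}

Our purpose is to give simpler proofs of the following two theorems of Liu \cite{Liu}. The first is the main one.

\begin{theorem}\label{Thspectra}
For all $d\geq1$ and all $\lambda,\alpha,\theta$ as above,
$\sigma(H_{\lambda,\alpha,\theta})=\sigma(H^+_{\lambda,\alpha,\theta})=\R$.
\end{theorem}

The equality for the half space is also stated in the abstract of \cite{JM}. The proof in \cite{Liu} starts from a formula for the Green function. It shows that the spectrum is independent of $\theta$ and that the $\theta$-average of the Green function is independent of $\alpha$, and then appeals to Theorems \ref{Thband} and \ref{ThKP} at a Diophantine frequency. Our proof keeps $\alpha$, $\theta$ and the real energy fixed. It needs neither of these theorems, and no Fourier transform, averaging or approximation of the parameters.

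\begin{theorem}\label{Thac}
Let $d=1$, and let $H$ be either operator. Then $\sigma_{ac}(H)=[-4,4]$, and the spectrum in $(-4,4)$ is purely absolutely continuous. The spectral measures have Hausdorff dimension one on $(-4,4)$ and Hausdorff dimension zero on $\R\setminus[-4,4]$.
\end{theorem}

As in \cite{Simon,JL,Liu}, we deduce this from a cohomological equation. The continued fraction estimates of \cite{Liu} are replaced by the familiar alternative between Diophantine and Liouville frequencies, together with the rapid convergence of Riemann sums of a smooth periodic function.

\begin{remark}
The ingredients of our proof of Theorem \ref{Thspectra} are known. The Cayley factorization in Lemma \ref{Lefactor} goes back to \cite{FP,Simon} and, for surface potentials, to \cite{KP}; compare \cite[Lemma 2.1]{BBP}. The Weyl sequence for energies in $[-c_d,c_d]$ is essentially that of \cite[Theorem 2.2]{BBP}. The symmetry in Lemma \ref{Lecircle} is a standard property of weighted translation operators, a class studied for example in \cite{Petersen,Choe}. The simplification comes from applying this symmetry to the factorization at a real energy.
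\end{remark}

The complete proof of Theorem \ref{Thspectra} is in \S2 and \S3. Theorem \ref{Thac} is proved in \S4. Since it contains the case $d=1$ of Theorem \ref{Thband}, we reprove that theorem in the Appendix. Theorem \ref{ThKP} is never used.

\section{Reduction to the surface}

Let $P:\ell^2(\Lambda)\to\ell^2(\Z^d)$ be the restriction $(P\psi)_n=\psi_{(n,0)}$, so that $P^*$ is extension by zero. On $\ell^2(\Z^d)$, let $v$ and $U$ be the operators of multiplication by $\tan\pi(\alpha\cdot n+\theta)$ and by $e^{2\pi i(\alpha\cdot n+\theta)}$. Then
\begin{equation*}
 H=H_0+\lambda P^*vP,\qquad I+iv=U(I-iv).
\end{equation*}
For $z\in\C\setminus[-c_d,c_d]$ put
\begin{equation*}
 G_0=(H_0-z)^{-1},\qquad \Gamma=\lambda PG_0P^*,\qquad W=(I+i\Gamma)^{-1}(I-i\Gamma)U,
\end{equation*}
where the last definition assumes that $I+i\Gamma$ is invertible. If $z$ is real, then $\Gamma$ is bounded and self-adjoint, so this assumption holds and $W$ is unitary.

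\begin{lemma}\label{Lefactor}
Whenever $W$ is defined, every $\psi$ in the domain of $H$ satisfies
\begin{equation}\label{factor}
 2PG_0(H-z)\psi=(I+i\Gamma)(I+W)(I-iv)P\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $\varphi=P\psi$; both $\varphi$ and $v\varphi$ are in $\ell^2(\Z^d)$. The left side of \eqref{factor} is
\begin{equation*}
 2(\varphi+\Gamma v\varphi)=(I+i\Gamma)(I-iv)\varphi+(I-i\Gamma)(I+iv)\varphi .
\end{equation*}
Now substitute $(I+iv)\varphi=U(I-iv)\varphi$.
\end{proof}

\section{The spectra of the two operators}

\begin{lemma}\label{Lecircle}
If $z\in\R\setminus[-c_d,c_d]$, then $\sigma(W)$ is the whole unit circle.
\end{lemma}

\begin{proof}
Let $(Sf)_n=f_{n+e_1}$, where $e_1=(1,0,\dots,0)$. Since $H_0$ commutes with translations along the surface, $S$ commutes with $\Gamma$. Also $SUS^{-1}=e^{2\pi i\alpha_1}U$. Hence
\begin{equation*}
 SWS^{-1}=e^{2\pi i\alpha_1}W .
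\end{equation*}
Thus $\sigma(W)$ is a nonempty closed subset of the circle which is invariant under an irrational rotation, and the only such subset is the circle.
\end{proof}

\begin{proof}[\bf The proof of Theorem \ref{Thspectra}]
Let $E\in\R$.

Case 1: $|E|>c_d$. Take $z=E$ in \eqref{factor} and suppose that $E\notin\sigma(H)$. The maps $H-E$, $G_0$ and $P$ are onto, so the left side of \eqref{factor} takes every value in $\ell^2(\Z^d)$. As $I+i\Gamma$ is invertible, $I+W$ is onto. A normal operator which is onto is invertible, so $-1\notin\sigma(W)$. This contradicts Lemma \ref{Lecircle}.

Case 2: $|E|\le c_d$. Write $E=c_d\cos s$. Let $\psi_X=e^{is(X_1+\dots+X_{d+1})}$ on the cube $\{1,\dots,L\}^{d+1}$ and $\psi_X=0$ elsewhere. The cube misses the surface, so $(H-E)\psi=(H_0-E)\psi$. This vector is bounded by $2c_d$ and vanishes except at $O(L^d)$ sites near the faces of the cube, while $\|\psi\|^2=L^{d+1}$. Letting $L\to\infty$ gives $E\in\sigma(H)$.
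\end{proof}

\begin{remark}
The proof needs only one component of $\alpha$ to be irrational. Case 1 also gives $\R\setminus\sigma(H_0)\subset\sigma(H)$ for any bounded self-adjoint $H_0$ which commutes with translations along the surface.
\end{remark}

\section{The spectral measures outside the band for $d=1$}

We first record the form of $U$ and $\Gamma$, for any $d$, under the Fourier transform $\hat f(y)=\sum_nf_ne^{2\pi in\cdot y}$, $y\in\T^d=\R^d/\Z^d$. Let $J$ be the free Laplacian in the variable $x$, on $\Z$ or on $\Z_+$, and let $m(w)=\langle(J-w)^{-1}\delta_0,\delta_0\rangle$. Separation of variables gives
\begin{equation}\label{symbols}
 \widehat{Uf}(y)=e^{2\pi i\theta}\hat f(y+\alpha),\qquad
 \widehat{\Gamma f}=\gamma_z\hat f,\qquad
 \gamma_z(y)=\lambda\, m\Big(z-2\sum_{j=1}^d\cos2\pi y_j\Big).
\end{equation}
On $\R\setminus[-2,2]$ the function $m$ is real and smooth, and $m'(w)=\|(J-w)^{-1}\delta_0\|^2>0$.

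Now let $d=1$. We write $O(q^{-\infty})$ for a quantity which is $O(q^{-N})$ for every $N$. Let $\mathcal L$ be the set of $t\in\R$ such that $\|qt\|_{\R/\Z}=O(q^{-\infty})$ along some sequence of integers $q\to\infty$. It consists of the rationals and the Liouville numbers, and it has Hausdorff dimension zero. Indeed, for any $N$ and $Q$, the intervals $|t-p/q|<q^{-N}$ with $q\ge Q$ and $0\le p\le q$ cover $\mathcal L\cap[0,1]$, and $\sum_q q^{1-Ns}<\infty$ for $s>2/N$.

\begin{lemma}\label{Lecocycle}
Let $\alpha$ be irrational, $\zeta\in C^\infty(\T,\R)$ and $t=\int_\T\zeta$. If a nonzero distribution $u$ on $\T$ satisfies
\begin{equation}\label{cocycle}
 u=e^{2\pi i\zeta}\,u(\cdot+\alpha),
\end{equation}
then $t\in\mathcal L\cup(\Z+\alpha\Z)$.
\end{lemma}

\begin{proof}
The Fourier coefficients $\zeta_k$ of $\zeta$ decay faster than any power of $|k|$.

Case 1: $\alpha\notin\mathcal L$. Then $\alpha$ is Diophantine, so
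\begin{equation*}
 h(y)=\sum_{k\ne0}\frac{\zeta_k\,e^{2\pi iky}}{e^{2\pi ik\alpha}-1}
\end{equation*}
is smooth, and $\zeta=t+h(\cdot+\alpha)-h$. The nonzero distribution $\tilde u=e^{2\pi ih}u$ satisfies $\tilde u=e^{2\pi it}\tilde u(\cdot+\alpha)$. If its $k$th Fourier coefficient is nonzero, then $t+k\alpha\in\Z$.

Case 2: $\alpha\in\mathcal L$. Choose fractions $p/q$ with $q\to\infty$ and $\alpha-p/q=O(q^{-\infty})$. Since $\alpha$ is irrational, both properties survive reduction to lowest terms. For coprime $p$ and $q$,
\begin{equation*}
 \sum_{j=0}^{q-1}\zeta(y+jp/q)=q\sum_{k\in q\Z}\zeta_ke^{2\pi iky}=qt+O(q^{-\infty})
\end{equation*}
in every $C^r$ norm. Replacing $p/q$ by $\alpha$ changes the left side by $O(q^2|\alpha-p/q|)$ in $C^r$. So $\Sigma_q=\sum_{j=0}^{q-1}\zeta(\cdot+j\alpha)$ is also $qt+O(q^{-\infty})$ in every $C^r$ norm. Iterating \eqref{cocycle} gives
\begin{equation*}
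 u(\cdot+q\alpha)=e^{-2\pi i\Sigma_q}u .
\end{equation*}
Apply both sides to a fixed smooth function on which $u$ takes the value $1$. Since $u$ is continuous in some $C^r$ norm and $\|q\alpha\|_{\R/\Z}=O(q^{-\infty})$, we get $1=e^{-2\pi iqt}+O(q^{-\infty})$. Hence $t\in\mathcal L$.
\end{proof}

We use Sch'nol's theorem \cite{Ber} in the following form: for a discrete Schr\"odinger operator $H$ with real potential, outside a set of energies $E$ which is null for all spectral measures, the equation $H\psi=E\psi$ has a nonzero polynomially bounded solution.\footnote{The potential need not be bounded. Let $\mu_{XY}$ be the spectral measure of the pair $\delta_X,\delta_Y$, and let $\mu=\sum_X(1+\|X\|)^{-3}\mu_{XX}$. For $\mu$-almost every $E$, the functions $X\mapsto\frac{d\mu_{XY}}{d\mu}(E)$, $Y\in\Lambda$, are polynomially bounded solutions, and they are not all zero.}

\begin{proof}[\bf The proof of Theorem \ref{Thac}]
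By Theorems \ref{Thband} and \ref{Thspectra}, the interval $(-4,4)$ lies in the spectrum, and the spectral measures are absolutely continuous on it. In particular they have dimension one there. It remains to show that on $\R\setminus[-4,4]$ they are supported on a set of dimension zero, which also gives $\sigma_{ac}(H)=[-4,4]$.

Let $|E|>4$, and let $\psi\neq0$ be a polynomially bounded solution of $H\psi=E\psi$. Put $\varphi=P\psi$. Then $\lambda P^*v\varphi=(E-H_0)\psi$, so $v\varphi$ is polynomially bounded. The series $G_0=-\sum_{k\ge0}E^{-k-1}H_0^k$ has an exponentially decaying kernel, and it inverts $H_0-E$ on polynomially bounded sequences. Therefore $\psi=-\lambda G_0P^*v\varphi$, which shows that $\varphi\neq0$ and $\varphi+\Gamma v\varphi=0$. As in the proof of Lemma \ref{Lefactor}, the nonzero polynomially bounded sequence $c=(I-iv)\varphi$ satisfies
\begin{equation*}
 (I+i\Gamma)c+(I-i\Gamma)Uc=0 .
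\end{equation*}
By \eqref{symbols} and the identity $(1-i\gamma)/(1+i\gamma)=e^{-2i\arctan\gamma}$, the distribution $u=\hat c$ solves \eqref{cocycle} with $\zeta=\theta+\frac12-\frac1\pi\arctan\gamma_E$. Lemma \ref{Lecocycle} gives
\begin{equation}\label{quant}
 t(E):=\theta+\frac12-\frac1\pi\int_\T\arctan\gamma_E(y)\,dy\ \in\ \mathcal L\cup(\Z+\alpha\Z).
\end{equation}
Since $m'>0$, the smooth function $t$ has nonvanishing derivative on each of the half lines $\pm E>4$, and so has a locally Lipschitz inverse there. Hence the energies satisfying \eqref{quant} form a set of Hausdorff dimension zero. By Sch'nol's theorem, this set supports the spectral measures on $\R\setminus[-4,4]$.
\end{proof}

\appendix
\section{The proof of Theorem \ref{Thband}}

The mechanism is that of \cite[Theorem 3.1]{BBP}, where the same products along orbits are estimated; see also \cite{JM}. Here $d\geq 1$ is arbitrary.

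\begin{proof}
Changing the signs of $\lambda,\alpha,\theta$ together does not change $H$, so we may assume $\lambda<0$. Let $\Im z>0$. Then $\Im\gamma_z<0$, and hence
\begin{equation*}
 |1+i\gamma_z|\ge\max\{1,\ |\gamma_z|,\ |1-i\gamma_z|\}.
\end{equation*}
Thus $W$ is defined, $\|(I+i\Gamma)^{-1}\Gamma\|\le1$, and by \eqref{symbols}
\begin{equation*}
 \widehat{Wf}(y)=e^{2\pi i\theta}b_z(y)\hat f(y+\alpha),\qquad b_z=\frac{1-i\gamma_z}{1+i\gamma_z},\qquad |b_z|\le1 .
\end{equation*}
On $\Z$ we have $m(w)=-1/\sqrt{w^2-4}$, and on $\Z_+$ we have $m(w)=(\sqrt{w^2-4}-w)/2$, where $\sqrt{w^2-4}\sim w$ at infinity. In both cases $m$ extends continuously from the upper half plane to $(-2,2)$, with positive imaginary part.

Fix $E_0\in(-c_d,c_d)$. At some $y\in\T^d$ we have $|E_0-2\sum_j\cos2\pi y_j|<2$. So there are a nonempty open set $\Omega\subset\T^d$ and numbers $\varepsilon>0$, $\rho<1$ such that $|b_z|\le\rho$ on $\Omega$ whenever $|z-E_0|<\varepsilon$ and $\Im z>0$. By Kronecker's theorem and compactness, there is an $N$ such that every orbit segment $y,y+\alpha,\dots,y+(N-1)\alpha$ meets $\Omega$. For these $z$ we obtain $\|W\|\le1$ and $\|W^N\|\le\rho$, so the Neumann series gives $\|(I+W)^{-1}\|\le N/(1-\rho)$.

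Apply \eqref{factor} to $\psi=(H-z)^{-1}P^*f$, where $f\in\ell^2(\Z^d)$. This yields
\begin{equation*}
 P(H-z)^{-1}P^*=\frac2\lambda\,(I-iv)^{-1}(I+W)^{-1}(I+i\Gamma)^{-1}\Gamma ,
\end{equation*}
and the norm of the right side is at most $2N/(|\lambda|(1-\rho))$. By Stone's formula, the spectral measure of $P^*f$ is absolutely continuous near $E_0$. Let $\mathcal K$ be the smallest closed subspace which reduces $H$ and contains all the vectors $P^*f$. Since $E_0$ was arbitrary, $H|_{\mathcal K}$ is purely absolutely continuous on $(-c_d,c_d)$.

Finally, let $\phi\in\mathcal K^\perp$ and $\Im z>0$. Then $(H-z)^{-1}\phi\in\mathcal K^\perp\subset\ker P$, so $(H-z)^{-1}\phi=(H_0-z)^{-1}\phi$. The spectral measure of $\phi$ for $H$ therefore equals its spectral measure for $H_0$, which is absolutely continuous.
\end{proof}

\end{document}
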